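\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\twr}{{\rm twr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\title{The exponent of the Ramsey number of cliques versus monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Erd\H os-Szekeres cups-caps theorem, for fixed $s$ it takes $\Theta(n^{s-2})$ ordered vertices to force a red monotone path on $s$ vertices or a blue monotone path on $n$ vertices in a red/blue coloring of triples. We show that the exponent does not change when the red path is replaced by a red clique: the Ramsey number is $n^{s-2+o(1)}$. The best previous bound, due to Gishboliner, Jin and Sudakov, had an exponent of order $s^{s-1}$. We also show that the $q$-color ordered Ramsey number of any fixed power of the $n$-vertex monotone graph path is $n^{q+o(1)}$. For two colors, this improves the bound $n^{4+o(1)}$ of Gir\~ao, Janzer and Janzer.
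\end{abstract}

\section{Introduction}

The monotone subsequence theorem and the cups-caps theorem of Erd\H os and Szekeres \cite{es} are Ramsey theorems for monotone paths, in graphs and in triple systems respectively. In the graph case, forcing a clique in one of the two colors takes no more vertices than forcing a path. In this paper we prove that, for a clique of fixed size, the same is true for triple systems up to a subpolynomial factor.

All hypergraphs below have linearly ordered vertex sets, and copies must respect the order. For $k$-uniform $G$ and $H$, let $r_k(G,H)$ be the least $N$ such that each red/blue coloring of the $k$-subsets of $[N]=\{1,\ldots,N\}$ contains a red $G$ or a blue $H$. Let $r_k(H;q)$ be the least $N$ such that each $q$-coloring contains a monochromatic $H$. With the uniformity understood, $K_s$ is the complete hypergraph on $[s]$, and the \emph{monotone path} $P_n$ is the hypergraph on $[n]$ whose edges are the sets of $k$ consecutive vertices. Logarithms are binary, and implied constants may depend on the parameters that are declared fixed.

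The two theorems of Erd\H os and Szekeres give $r_2(K_s,P_n)=r_2(P_s,P_n)=(s-1)(n-1)+1$ and
\begin{equation}\label{cups}
r_3(K_s,P_n)\geq r_3(P_s,P_n)=\binom{s+n-4}{s-2}+1.
\end{equation}
Upper bounds for $r_3(K_s,P_n)$ have been harder to obtain. Mubayi \cite{m} proved that $r_3(K_4,P_n)=O(n^{21})$ and conjectured a polynomial bound for each fixed $s$. Mubayi and Suk \cite{ms} proved the quasipolynomial bound $2^{O((\log n)^{s-1})}$. Gishboliner, Jin and Sudakov \cite{gjs} then confirmed the conjecture, showing that $r_3(K_s,P_n)=O(n^{C(s)})$ with $C(s)$ of order $s^{s-1}$. Our main result shows that the correct exponent is the one in (\ref{cups}).

\begin{theorem}\label{main}
For every $s\geq 3$ there is a constant $c_s$ such that, for all $n\geq 4$,
$$r_3(K_s,P_n)\leq n^{s-2}\,2^{c_s(\log n)^{2/3}(\log\log n)^{s}}.$$
In particular, $r_3(K_s,P_n)=n^{s-2+o(1)}$ for every fixed $s\geq 3$.
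\end{theorem}

As in \cite{ms}, the argument of Erd\H os and Rado \cite{er} lifts the bound to higher uniformities. Set $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

\begin{theorem}\label{higher}
For fixed $s>k\geq 4$, we have $r_k(K_s,P_n)\leq \twr_{k-2}\left(n^{2(s-k+1)+o(1)}\right)$.
\end{theorem}

For comparison, Milans, Stolee and West \cite{msw} proved that $r_k(P_s,P_n)=|Q_k|+1$, where the poset $Q_1$ is a disjoint union of two chains with $s-k$ and $n-k$ elements, and $Q_{i+1}$ is the lattice of down-sets of $Q_i$. The lattice $Q_3$ has $\Theta(n^{s-k+1})$ elements in $O(n)$ ranks, so it has an antichain of size $\Omega(n^{s-k})$. An antichain of size $w$ in $Q_i$ yields one of size $\binom{w}{\lfloor w/2\rfloor}$ in $Q_{i+1}$. Hence $r_k(K_s,P_n)\geq \twr_{k-2}(\Omega(n^{s-k}))$, and the exponent at the top of the tower is linear in $s-k$.

We have not been able to remove the subpolynomial factor from Theorem \ref{main}, although we expect that it is not needed.

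\begin{conjecture}
For every fixed $s\geq 4$, we have $r_3(K_s,P_n)=O(n^{s-2})$.
\end{conjecture}

\subsection{Powers of paths in graphs}

Let $P_n^t$ be the ordered graph on $[n]$ in which $i<j$ are adjacent when $j-i\leq t$, and regard $t$ as fixed. Answering a question of Conlon, Fox, Lee and Sudakov \cite{cfls}, Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{bckk} proved that $r_2(P_n^t;2)=O(n^{129t})$. The exponent was lowered to $19.5$ for $t=2$ by Mubayi \cite{m}, to $4t-2$ by Gishboliner, Jin and Sudakov \cite{gjs}, and to $4+o(1)$ by Gir\~ao, Janzer and Janzer \cite{gjj}. The standard lower bound for $q$ colors is $r_2(P_n^t;q)\geq r_2(P_n;q)=(n-1)^q+1$. A simpler form of the argument for Theorem \ref{main} shows that this also has the correct exponent.

\begin{theorem}\label{power}
For all $t\geq 1$ and $q\geq 2$ there is a constant $c=c(t,q)$ such that, for all $n\geq 2$,
$$r_2(P_n^t;q)\leq n^q\,2^{c(\log n)^{2/3}}.$$
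In particular, $r_2(P_n^t,P_n^t)=n^{2+o(1)}$ for every fixed $t$.
\end{theorem}

\section{Weakly non-increasing sets: Proof of Theorems \ref{main} and \ref{higher}}

Let $\chi$ color the $k$-subsets of $[N]$ with colors from $[q]$. We call $S\subseteq[N]$ \emph{weakly non-increasing} if
$$\chi(v_1,\ldots,v_k)\geq \chi(v_2,\ldots,v_{k+1})\qquad\text{for all } v_1<\cdots<v_{k+1}\text{ in } S.$$
Let $f_k(s;q)$ be the least $N$ such that every such $\chi$ has a weakly non-increasing set of size $s$. The reduction below is due to Mubayi and Suk \cite{ms}, who used a more restrictive notion for pairs. It was remarked in \cite{gjs} that the weak notion suffices.

\begin{lemma}\label{reduce}
For $s,n\geq k\geq 3$, we have $r_k(K_s,P_n)\leq f_{k-1}(s;n)$.
\end{lemma}

\begin{proof}
Take a red/blue coloring of $k$-sets with no blue $P_n$. Give each $(k-1)$-set the number of vertices in a longest blue monotone path ending with it, where the set itself counts as a path. This defines a coloring $\chi$ with values in $[n]$. If $v_1<\cdots<v_k$ form a blue edge, then $\chi(v_1,\ldots,v_{k-1})<\chi(v_2,\ldots,v_k)$. So every weakly non-increasing set is a red clique.
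\end{proof}

Theorem \ref{main} is an immediate consequence of Lemma \ref{reduce}, inequality (\ref{cups}) and the following bound.

\begin{theorem}\label{fbound}
For fixed $s\geq 3$ and large $q$, we have $f_2(s;q)\leq q^{s-2}\,2^{O((\log q)^{2/3}(\log\log q)^s)}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{higher}, assuming Theorem \ref{fbound}]
We claim that for $s>k\geq 3$ and $D=f_{k-1}(s-1;q)$,
\begin{equation}\label{step}
f_k(s;q)\leq (D+1)\,q^{\binom{D}{k-1}}.
\end{equation}
Start with this many vertices. At step $a$, let $v_a$ be the smallest remaining vertex. Classify the other remaining vertices $w$ by the colors of the sets $A\cup\{v_a,w\}$, where $A$ ranges over the $(k-2)$-subsets of $\{v_1,\ldots,v_{a-1}\}$, and keep a largest class. By induction, at least $(D+1-a)q^{\binom{D}{k-1}-\binom{a}{k-1}}$ vertices remain after step $a\leq D$. We obtain $v_1<\cdots<v_{D+1}$ on which the color of a $k$-set depends only on its first $k-1$ vertices. The resulting coloring of the $(k-1)$-subsets of $\{v_1,\ldots,v_D\}$ has a weakly non-increasing set of size $s-1$, and adding $v_{D+1}$ to this set proves (\ref{step}).

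Now fix $s>k\geq 4$. Theorem \ref{fbound} gives $f_2(s-k+3;n)\leq n^{s-k+1+o(1)}$, so (\ref{step}) gives $f_3(s-k+4;n)\leq \twr_2(n^{2(s-k+1)+o(1)})$. Each of $k-4$ further applications of (\ref{step}) raises the tower by one and changes only the $o(1)$ term. Lemma \ref{reduce} completes the proof.
\end{proof}

The rest of this section is devoted to Theorem \ref{fbound}. We will maintain a vertex set $X$ and a partition of the colors into a few intervals. Certain weakly non-increasing sets in $X$, called chains, each determine a box in the space of color sequences, and we follow the largest volume of such a box. This volume starts out at most $q^{s-2}$ and is never less than $1$. We show that, as long as $X$ is large, the volume can be reduced while $|X|$ shrinks by almost the same factor. Our way of joining two chains is related to the induction in \cite{gjs}, and the use of volume was suggested by Pajor's proof \cite{p} of the Sauer-Shelah lemma.

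We begin with two general lemmas, which are used again in Section \ref{graphs}. Fix integers $s\geq 1$ and $h\geq 2$ and a set $V$ with $|V|\leq 2^{h^3}$, and put
$$K=2^{(s+1)h^2}.$$
By a \emph{family} we mean a collection $\cF$ of nonempty subsets of $V$, each of size at most $s$. A nonempty set $A\subseteq V$ is \emph{$\cF$-rich} if every subset of $A$ of size at least $|A|/K$ contains a member of $\cF$. A set is \emph{$\cF$-poor} if it has no $\cF$-rich subset. Note that subsets of poor sets are poor. For each $Y\subseteq V$, fix a maximal collection of pairwise disjoint $\cF$-rich subsets of $Y$, and let $U(\cF,Y)$ be its union. By maximality, $Y\setminus U(\cF,Y)$ is $\cF$-poor.

\begin{lemma}\label{clean}
If a nonempty set $Y$ is poor for each of the families $\cF_1,\ldots,\cF_a$, then some subset of $Y$ of size at least $|Y|/K^a$ contains no member of $\cF_1\cup\cdots\cup\cF_a$.
\end{lemma}

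\begin{proof}
No subset of $Y$ is $\cF_i$-rich. So for $i=1,\ldots,a$ in turn, we can keep at least a $1/K$ fraction of the current set so that it contains no member of $\cF_i$.
\end{proof}

The second lemma is a standard application of dependent random choice (see \cite{fs}).

\begin{lemma}\label{drc}
Let $\cF,\cF'$ be families, let $Y\subseteq V$ be nonempty, and let $E\subseteq U(\cF,Y)\times U(\cF',Y)$ satisfy $|E|\geq 2^{-h}|Y|^2$. Then $S\times S'\subseteq E$ for some $S\in\cF$ and $S'\in\cF'$.
\end{lemma}

\begin{proof}
By averaging, there are an $\cF$-rich set $A$ and an $\cF'$-rich set $A'$ with $|E\cap(A\times A')|\geq 2^{-h}|A||A'|$. For $S\subseteq A$, let $\Gamma(S)$ be the set of $y\in A'$ with $S\times\{y\}\subseteq E$. Call $S$ \emph{bad} if $1\leq |S|\leq s$ and $|\Gamma(S)|<|A'|/K$.

Choose $y_1,\ldots,y_h\in A'$ uniformly and independently, and let $A_0$ be the set of $x\in A$ with $(x,y_i)\in E$ for all $i$. By convexity, the expected size of $A_0$ is at least $2^{-h^2}|A|$. The expected number of bad subsets of $A_0$ is at most $|A|^sK^{-h}\leq 2^{-h^3}\leq 2^{-h^2-1}$. So for some outcome, deleting a vertex from each bad subset of $A_0$ leaves at least $2^{-h^2-1}|A|\geq |A|/K$ vertices. These vertices contain some $S\in\cF$, which is not bad. Therefore $\Gamma(S)$ contains some $S'\in\cF'$.
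\end{proof}

Now fix $s\geq 3$, put $d=s-2$, and let $q$ be large. Let $\chi$ be a coloring of the pairs of $V=[N]$ with colors from $[q]$ that has no weakly non-increasing set of size $s$. Until the last line of the proof of Theorem \ref{fbound}, we assume that $N\leq q^{d+1}$. Set $\ell=\log q$ and
\begin{align*}
R&=(d+1)\lceil 1+d^2\log \ell\rceil, & B&=1+2(d+1)R, & M&=(d+1)^2B^{d+1},\\
h&=\lceil ((d+1)\ell)^{1/3}\rceil, & L&=2^{\lfloor h/(16M)\rfloor}, & m&=2BL.
\end{align*}
Then $|V|\leq 2^{h^3}$, and we use these values of $s$ and $h$ in the definition of rich sets. Since $q$ is large, we have $16\leq m\leq L^2$, and so
\begin{equation}\label{param}
16m(m^2+1)^{2M}\leq m^{8M}\leq L^{16M}\leq 2^h.
\end{equation}

An \emph{interval} is a nonempty set of consecutive elements of $[q]$. For intervals $I,J$, write $I\succeq J$ if $\min I\geq \max J$. A \emph{chain of length $p\geq 0$} consists of vertices $v_0<\cdots<v_p$ and intervals $W_1\succeq\cdots\succeq W_p$, called its \emph{windows}, such that
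$$\chi(v_a,v_b)\in W_{a+1}\cup\cdots\cup W_b\qquad\text{for all } 0\leq a<b\leq p.$$
If $a<b<c$, then $\chi(v_a,v_b)\geq\min W_b\geq\max W_{b+1}\geq\chi(v_b,v_c)$. Thus the vertices of a chain are weakly non-increasing, and every chain has length at most $d$. For $0\leq i\leq p$, the chain \emph{splits at an interval $J$ in position $i$} if $W_i\succeq J\succeq W_{i+1}$. Here and below, conditions involving $W_0$ or $W_{p+1}$ are omitted.

\begin{lemma}\label{splice}
Let $(v_0,\ldots,v_p;W_1,\ldots,W_p)$ and $(v'_0,\ldots,v'_p;W'_1,\ldots,W'_p)$ be chains, let $0\leq i\leq p$, and let $J$ be an interval with $W_i\succeq J\succeq W'_{i+1}$. Suppose that $v_a<v'_b$ and $\chi(v_a,v'_b)\in J$ for all $a,b$. Then
$$(v_0,\ldots,v_i,v'_i,\ldots,v'_p;\ W_1,\ldots,W_i,J,W'_{i+1},\ldots,W'_p)$$
is a chain of length $p+1$.
\end{lemma}

\begin{proof}
The vertices and the windows are correctly ordered. Two vertices from the same original chain have the same windows between them as before. A pair with one vertex from each chain has its color in $J$, and $J$ is one of the windows between them.
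\end{proof}

A \emph{state} is a pair $(X,\cC)$, where $X\subseteq V$ is nonempty and $\cC$ is a partition of $[q]$ into at most $B$ intervals, called \emph{cells}. A chain is \emph{$\cC$-adapted} if each of its windows $W_i$ lies in a cell $C_i\in\cC$. Its \emph{type} is then the sequence $\tau=(C_1,\ldots,C_p)$, and we set $\vol(\tau)=\prod_i|C_i|$. Let $\cT(X,\cC)$ be the set of types of $\cC$-adapted chains with all vertices in $X$. It contains the empty type, which has volume $1$.

Fix a state $(X,\cC)$. A \emph{forbidden insertion} is a triple $\sigma=(\tau,i,C)$ with $\tau=(C_1,\ldots,C_p)\in\cT(X,\cC)$, $0\leq i\leq p$ and $C\in\cC$, such that
$$(C_1,\ldots,C_i,C,C_{i+1},\ldots,C_p)\notin\cT(X,\cC).$$
There are at most $(d+1)B^d$ types, and hence at most $M$ forbidden insertions. For such a $\sigma$ and an interval $J\subseteq C$, let $\cF(\sigma,J)$ be the family of vertex sets of $\cC$-adapted chains in $X$ that have type $\tau$ and split at $J$ in position $i$. We say that $Y\subseteq X$ \emph{pins} an interval $J\subseteq C$ if $Y$ is $\cF(\sigma,J)$-poor for every forbidden insertion $\sigma$ with last entry $C$. Subsets of $Y$ then pin $J$ as well.

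The next lemma is the key step. Its point is that the loss in size is only linear in $m$.

\begin{lemma}\label{pin}
Let $(X,\cC)$ be a state, and let $\cD$ be a refinement of $\cC$ into at most $m$ intervals. If $Y\subseteq X$ and $|Y|\geq 2^h$, then some subset of $Y$ of size at least $|Y|/(2m)$ pins some $J\in\cD$.
\end{lemma}

\begin{proof}
For a forbidden insertion $\sigma=(\tau,i,C)$ and $J\in\cD$, put $U(\sigma,J)=U(\cF(\sigma,J),Y)$ if $J\subseteq C$, and $U(\sigma,J)=\emptyset$ otherwise. The set
$$Y_J=Y\setminus\bigcup_\sigma U(\sigma,J)$$
pins $J$. Suppose that $|Y_J|<|Y|/(2m)$ for all $J\in\cD$. Then more than half of the vertices of $Y$ lie in no $Y_J$.

For each such vertex $v$ and each $\sigma$, record the highest and the lowest $J\in\cD$ with $v\in U(\sigma,J)$, or record that there is no such $J$. There are at most $(m^2+1)^M$ possible records. So there is a set $Z$ of these vertices, all with the same record, such that
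$$|Z|\geq \frac{|Y|}{2(m^2+1)^M}\geq 2.$$
By the pigeonhole principle and (\ref{param}), there is a $J\in\cD$ for which the set $E=\{(u,v)\in Z\times Z: u<v,\ \chi(u,v)\in J\}$ satisfies
$$|E|\geq \frac{1}{m}\binom{|Z|}{2}\geq\frac{|Z|^2}{4m}\geq 2^{-h}|Y|^2.$$

Pick any $z\in Z$. As $z\notin Y_J$, there is a forbidden insertion $\sigma=(\tau,i,C)$ with $J\subseteq C$ and $z\in U(\sigma,J)$. Let $J^+$ and $J^-$ be the highest and the lowest interval recorded for $\sigma$. Then $\max J^+\geq \max J$ and $\min J^-\leq\min J$. Moreover, $Z\subseteq U(\sigma,J^+)\cap U(\sigma,J^-)$, because all vertices of $Z$ have the same record. Lemma \ref{drc} now gives $S\in\cF(\sigma,J^+)$ and $S'\in\cF(\sigma,J^-)$ with $S\times S'\subseteq E$.

The chains on $S$ and $S'$ both have type $\tau$. Their windows satisfy $W_i\succeq J^+$ and $J^-\succeq W'_{i+1}$, and hence $W_i\succeq J\succeq W'_{i+1}$. Lemma \ref{splice} produces a $\cC$-adapted chain in $X$ whose type is $\tau$ with $C$ inserted after position $i$. This is impossible, since $\sigma$ is forbidden.
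\end{proof}

We attach three quantities to a state $(X,\cC)$. Let $\Phi$ be the largest volume of a type in $\cT(X,\cC)$, and let $\kappa$ be the largest length of such a type. For $\tau=(C_1,\ldots,C_p)$ put $\psi(\tau)=\prod_i\max\{1,\log|C_i|\}$, and let $\Psi$ be the maximum of $\psi(\tau)$ over the types in $\cT(X,\cC)$ of length $\kappa$. Thus
\begin{equation}\label{ranges}
1\leq \Phi\leq q^d,\qquad 0\leq\kappa\leq d,\qquad 1\leq\Psi\leq \ell^d.
\end{equation}
Shrinking $X$ and refining $\cC$ cannot increase $\kappa$.

Lemma \ref{clean} is expensive, so we apply Lemma \ref{pin} many times before using it. The quantities $\kappa$ and $\Psi$ serve only to bound the number of times that we do use it.

\begin{lemma}\label{round}
Let $(X,\cC)$ be a state with $|\cC|\leq B-2(d+1)$. Then there are an integer $j\geq 0$ and a state $(X',\cC')$, with quantities $\Phi',\kappa',\Psi'$, such that $X'\subseteq X$, the partition $\cC'$ refines $\cC$, $|\cC'|\leq|\cC|+2(d+1)$, and
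\begin{enumerate}
\item $|X'|\geq |X|\,(2m)^{-j}K^{-(d+1)M}$,
\item $\Phi'\leq L^{d+1-j}\,\Phi$,
\item $|X'|<2^h$, or $\kappa'<\kappa$, or $\Psi'\leq \frac{d}{d+1}\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, forbidden insertions and pinning refer to $(X,\cC)$. We maintain a set $Y\subseteq X$ and a collection $\cI$ of pairwise disjoint intervals, each pinned by $Y$. Each $I\in\cI$ lies in a cell $C(I)\in\cC$ and carries a positive integer $a(I)$ with
\begin{equation}\label{short}
|I|\leq\max\{1,\ |C(I)|L^{-a(I)}\}.
\end{equation}
Let $\cC[\cI]$ be the partition obtained by cutting $\cC$ at both ends of every $I\in\cI$. The members of $\cI$ are cells of $\cC[\cI]$, and $|\cC[\cI]|\leq|\cC|+2|\cI|$.

Start with $Y=X$ and $\cI=\emptyset$, and stop as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $|Y|<2^h$;
\item[(b)] $|\cI|=d+1$;
\item[(c)] $L^{(d+1)a(I)}\geq |C(I)|$ for some $I\in\cI$.
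\end{enumerate}
If none holds, perform the following step. Cut each cell $P$ of $\cC[\cI]$ into at most $2L$ intervals of size at most $\max\{1,|P|/L\}$. This gives a refinement $\cD$ of $\cC$ with at most $2BL=m$ parts. By Lemma \ref{pin}, we can replace $Y$ by a subset of size at least $|Y|/(2m)$ that pins some $J\in\cD$. If $J$ lies in some $I\in\cI$, replace $I$ by $J$ and set $a(J)=a(I)+1$. Otherwise $J$ is disjoint from every member of $\cI$, and we add it to $\cI$ with $a(J)=1$. In both cases (\ref{short}) is preserved.

Each step increases $\sum_{I\in\cI}a(I)$ by one, so by (b) and (c) the process stops, after $j=\sum_{I\in\cI} a(I)$ steps. At that point $|\cI|\leq d+1$, and
\begin{equation}\label{long}
|C(I)|\geq L^{(d+1)(a(I)-1)}\qquad\text{for all } I\in\cI.
\end{equation}
Indeed, this is trivial if $a(I)=1$, and otherwise $I$ replaced an interval for which (c) failed.

Put $\cC'=\cC[\cI]$. By Lemma \ref{clean}, there is a set $X'\subseteq Y$ of size at least $|Y|K^{-(d+1)M}$ that contains no member of $\cF(\sigma,I)$, for any $I\in\cI$ and any forbidden insertion $\sigma$ with last entry $C(I)$. This proves the first assertion.

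Consider any $\cC'$-adapted chain in $X'$. It is also $\cC$-adapted. Let $\tau'$ and $\tau$ be its types with respect to $\cC'$ and $\cC$. Let $\cI_1$ be the set of $I\in\cI$ that have size at least $2$ and contain a window of the chain, and let $\cI_2=\cI\setminus\cI_1$. Write $j=j_1+j_2$, where $j_b=\sum_{I\in\cI_b}a(I)$. Every entry of $\tau'$ is contained in the corresponding entry of $\tau$. Every $I\in\cI_1$ is an entry of $\tau'$, and the corresponding entry of $\tau$ is $C(I)$. So (\ref{short}) gives
\begin{equation}\label{gain}
\vol(\tau')\leq L^{-j_1}\vol(\tau).
\end{equation}

Now let $I\in\cI_2$. As $I$ is a cell of $\cC'$, every window lies entirely above $I$, or lies entirely below $I$, or is equal to $I$, and the last case requires $|I|=1$. Hence the chain splits at $I$ in position $i$, where $i$ is the number of windows above $I$. By the choice of $X'$, the triple $(\tau,i,C(I))$ is not a forbidden insertion. In other words,
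\begin{equation}\label{extend}
\text{for each } I\in\cI_2,\text{ inserting } C(I)\text{ into }\tau\text{ at a suitable position gives a type in }\cT(X,\cC).
\end{equation}
If $\cI_2\neq\emptyset$, choose $I\in\cI_2$ with $a(I)$ largest, so that $j_2\leq(d+1)a(I)$. By (\ref{extend}) and (\ref{long}),
$$\vol(\tau)\leq \frac{\Phi}{|C(I)|}\leq L^{d+1-j_2}\,\Phi.$$
The bound $\vol(\tau)\leq L^{d+1-j_2}\Phi$ also holds if $\cI_2=\emptyset$. Together with (\ref{gain}), this proves the second assertion.

For the third, suppose that $|X'|\geq 2^h$ and $\kappa'=\kappa$, and take the chain above to have length $\kappa$ and $\psi(\tau')=\Psi'$. By (\ref{extend}) and the maximality of $\kappa$, we have $\cI_2=\emptyset$. So each of the disjoint intervals in $\cI$ contains a window, and $|\cI|\leq\kappa\leq d$. Thus neither (a) nor (b) holds, and (c) holds for some $I\in\cI_1$. By (\ref{short}),
$$2\leq|I|\leq |C(I)|L^{-a(I)}\leq |C(I)|^{d/(d+1)}.$$
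It follows that $\Psi'=\psi(\tau')\leq\frac{d}{d+1}\psi(\tau)\leq\frac{d}{d+1}\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fbound}]
Starting from the state $(V,\{[q]\})$, apply Lemma \ref{round} repeatedly until the vertex set has size less than $2^h$. The definition of $B$ allows $R$ applications, and we claim that this is enough. Otherwise we obtain $R+1$ successive states whose vertex sets all have size at least $2^h$. Along this sequence $\kappa$ does not increase, and whenever it stays the same, $\Psi$ drops by a factor of at least $1+1/d\geq 2^{1/d}$. By (\ref{ranges}), at most $1+d^2\log\ell$ of the states have any given value of $\kappa$. So there are at most $R$ states, a contradiction.

Let $T$ be the sum of the integers $j$ over all applications. The second assertion of Lemma \ref{round} and (\ref{ranges}) give
$$L^T\leq q^dL^{(d+1)R}.$$
Since $2m=4BL$, the first assertion gives
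$$N\leq 2^h(4BL)^TK^{(d+1)MR}\leq q^d\cdot 2^hL^{(d+1)R}(4B)^TK^{(d+1)MR}.$$
We have $R,B=O(\log\ell)$, $M=O((\log\ell)^{d+1})$, $h=\Theta(\ell^{1/3})$ and $\log L=\Theta(h/M)$. Therefore
$$T\leq \frac{d\ell}{\log L}+(d+1)R=O\left(\ell^{2/3}(\log\ell)^{d+1}\right)\quad\text{and}\quad MR\log K=O\left(\ell^{2/3}(\log\ell)^{d+2}\right).$$
It follows that $N\leq q^d\,2^{O(\ell^{2/3}(\log\ell)^s)}$. For large $q$ this is less than $q^{d+1}$. So every coloring on $q^{d+1}$ or more vertices has a weakly non-increasing set of size $s$, and the assumption $N\leq q^{d+1}$ was no restriction.
\end{proof}

\section{Ordered graphs}\label{graphs}

Following \cite{gjs}, we label each monochromatic clique by the longest path power that ends with it. We then narrow the range of the labels, one color at a time, in the manner of Lemma \ref{pin}.

\begin{proof}[Proof of Theorem \ref{power}]
Fix $t$ and $q$. We may assume that $t\geq 2$ and that $n$ is large. Consider a $q$-coloring of the pairs of $V=[N]$ with no monochromatic $P_n^t$. As before, it suffices to prove the bound under the assumption $N\leq n^{q+1}$. Set
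$$\ell=\log n,\qquad h=\lceil((q+1)\ell)^{1/3}\rceil,\qquad L=2^{\lfloor h/(4q)\rfloor},\qquad \rho=r_2(K_{2t};q).$$
Then $4q\rho^2L^{2q}\leq 2^h$. We use Lemmas \ref{clean} and \ref{drc} with this $h$ and with $s=t$.

For a clique $S$ of size $t$ in color $i$, let $\lambda(S)$ be the largest $p$ such that $S$ is the set of the last $t$ vertices of a copy of $P_p^t$ in color $i$. Thus $0<\lambda(S)<n$. If $S$ and $S'$ are two such cliques, $S$ precedes $S'$, and all edges between them have color $i$, then appending $S'$ to a path power ending with $S$ shows that
\begin{equation}\label{increase}
\lambda(S)<\lambda(S').
\end{equation}
For real $x$, let $\cF_i^+(x)$ and $\cF_i^-(x)$ be the families of $t$-cliques of color $i$ with $\lambda(S)\geq x$ and with $\lambda(S)\leq x$, respectively.

We maintain a set $Y\subseteq V$ and reals $a_i<b_i$ for $i\in[q]$, such that $Y$ is poor for each $\cF_i^-(a_i)$ and each $\cF_i^+(b_i)$. Initially $Y=V$, $a_i=0$ and $b_i=n$. Call color $i$ \emph{finished} if $b_i-a_i\leq 1$. When a color $i$ first becomes finished, we apply Lemma \ref{clean} to its two families, which shrinks $Y$ by a factor of at most $K^2$. After that, all $t$-cliques of color $i$ in $Y$ have their labels strictly between $a_i$ and $b_i$, so they have the same label. By (\ref{increase}), the set $Y$ then contains no $K_{2t}$ of color $i$.

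Suppose that $|Y|\geq 2^h$. For each unfinished color $i$ and $0\leq j\leq L$, put
$$x_{i,j}=a_i+j(b_i-a_i)/L\qquad\text{and}\qquad U^{\pm}_{i,j}=U(\cF_i^{\pm}(x_{i,j}),Y).$$
Note that $U^-_{i,0}=U^+_{i,L}=\emptyset$. For $0\leq j<L$, let $Y_{i,j}=Y\setminus(U^-_{i,j}\cup U^+_{i,j+1})$. We claim that some $Y_{i,j}$ has size at least $|Y|/(2qL)$.

If not, then more than half of the vertices of $Y$ lie in no $Y_{i,j}$. Let $v$ be such a vertex, let $i$ be an unfinished color, and let $j\geq 0$ be minimal with $v\notin U^+_{i,j+1}$. As $v\notin Y_{i,j}$, we have $v\in U^-_{i,j}$. Hence $j\geq 1$, and $v\in U^+_{i,j}$ by minimality. By the pigeonhole principle, there are indices $j(i)$ and a set $Z\subseteq Y$ with $|Z|\geq|Y|/(2L^q)\geq\rho$, such that
$$Z\subseteq U^+_{i,j(i)}\cap U^-_{i,j(i)}\qquad\text{for every unfinished color } i.$$
Any $\rho$ vertices of $Z$ contain a monochromatic $K_{2t}$, whose color must be unfinished. By averaging, at least $\binom{|Z|}{2}/\binom{\rho}{2}\geq|Z|^2/\rho^2$ pairs in $Z$ have unfinished colors. So for some unfinished $i$, the set $E$ of pairs $(u,v)\in Z\times Z$ with $u<v$ and color $i$ satisfies
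$$|E|\geq\frac{|Y|^2}{4q\rho^2L^{2q}}\geq 2^{-h}|Y|^2.$$
Lemma \ref{drc} gives $t$-cliques $S,S'$ of color $i$ with $S\times S'\subseteq E$ and $\lambda(S)\geq x_{i,j(i)}\geq\lambda(S')$. This contradicts (\ref{increase}) and proves the claim.

We may therefore replace $Y$ by such a set $Y_{i,j}$, and $(a_i,b_i)$ by $(x_{i,j},x_{i,j+1})$. This keeps the required poorness and divides $b_i-a_i$ by $L$. Each color is finished after at most $\lceil\ell/\log L\rceil$ such steps, and the process continues until $|Y|<2^h$. Since $\log L=\Theta(\ell^{1/3})$ and $\log K=O(\ell^{2/3})$, we conclude that
$$N\leq 2^hK^{2q}(2qL)^{q\lceil\ell/\log L\rceil}\leq n^q\,2^{O(\ell^{2/3})}.$$
\end{proof}

\end{document}
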